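\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathcal E}\def\H{\mathcal H}\def\A{\mathcal A}
\def\Om{\Omega}\def\La{\Lambda}\def\pa{\partial}\def\e{\varepsilon}\def\de{\delta}\def\g{\gamma}
\newcommand{\cc}{\subset\subset}
\newcommand{\hd}{\mathrm{hd}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{The honeycomb conjecture for Cheeger $N$-clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Notations}
\noindent\begin{tabular}{ll}
$|E|$, $P(E)$, $P(E;A)$ & Area, perimeter, and perimeter inside $A$ of a set $E\subset\R^2$\\
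$r(E)$ & $=|E|/P(E)$\\
$h(E)$ & $=\inf\{P(F)/|F| : F\subseteq E\}$, Cheeger constant of $E$\\
$Q_l$, $B_\rho$, $\hd$ & Open square of side $l$, open disc of radius $\rho$, Hausdorff distance\\
$H$ & Unit-area regular hexagon, so that $h(H)=\sqrt\pi+\sqrt[4]{12}$\\
$\mu$, $\g$ & $\mu=\sqrt[4]{12}/\sqrt\pi=1.050075\ldots$, \ $\g=\sqrt3-\pi/2=0.161254\ldots$\\
$a$ & $=h(H)^2=2\pi+2\pi\mu+2\g=13.20351\ldots$\\
$K$ & Cheeger set of the regular hexagon of area $a$. It is the\\
& $1$-neighborhood of a regular hexagon of area $\pi$, and $r(K)=1$
\end{tabular}

\section{Introduction}

When a planar region is shared among many competing cells, one expects to see a honeycomb. For the total perimeter this is Hales's theorem \cite{H}. For the sum of the first Dirichlet eigenvalues it is a conjecture of Caffarelli and Lin \cite{CL}. This paper settles the counterpart of that conjecture for the $1$-Laplacian, whose first eigenvalue is the Cheeger constant.

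An \textit{$N$-cluster} $\E$ is a family of $N$ sets of finite perimeter (the chambers), with positive finite area and pairwise disjoint up to null sets. Caroccia \cite[Chapter 4]{Ca}, \cite{Ca2} introduced the quantity
\[
H_N(\Om)=\inf\Big\{\sum_{i=1}^N\frac{P(\E(i))}{|\E(i)|}\ \Big|\ \E\subseteq\Om\text{ is an $N$-cluster}\Big\},
\]
whose minimizers are the \textit{Cheeger $N$-clusters of $\Om$}. For bounded connected $\Om$ of class $C^1$ he proved \cite[Theorem 4.6.3]{Ca} that
\begin{equation}\label{old}
\frac{2\sqrt\pi}{\sqrt{|\Om|}}\le\liminf_{N\to\infty}\frac{H_N(\Om)}{N^{3/2}}\le\limsup_{N\to\infty}\frac{H_N(\Om)}{N^{3/2}}\le\frac{h(H)}{\sqrt{|\Om|}},
\end{equation}
and he conjectured that the upper bound is the limit \cite[Section 4.1 and Chapter 5]{Ca}. Bucur, Fragal\`a, Velichkov and Verzini \cite{BFVV} proved this when the chambers are required to be convex. Bucur and Fragal\`a \cite{BF} removed the convexity assumption for a different problem, in which the sum is replaced by the \textit{largest} ratio. Their bound does not control the sum, where chambers of different sizes may compensate each other. To our knowledge the conjecture has remained open.

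We deduce it from a stronger inequality. Given a lattice $\La\subset\R^2$ whose fundamental cell has area $|\La|$, we call a cluster \textit{$\La$-periodic} if the sets $\E(i)+v$, $v\in\La$, are pairwise disjoint up to null sets. Perimeters are always computed in the plane.

\begin{theorem}\label{main1}
Every $\La$-periodic $N$-cluster satisfies
\begin{equation}\label{ineq}
\sum_{i=1}^N\frac{|\E(i)|}{P(\E(i))}\le\frac{\sqrt{N|\La|}}{h(H)},
\qquad\text{and hence}\qquad
\sum_{i=1}^N\frac{P(\E(i))}{|\E(i)|}\ge\frac{h(H)}{\sqrt{|\La|}}\,N^{3/2}.
\end{equation}
Equality holds in either inequality if and only if the sets $\E(i)+v$ are the Cheeger sets of the cells of a tiling by regular hexagons.
\end{theorem}

For $p\in[-1,\infty]$, let $M_{N,p}(\Om)$ be the infimum, among $N$-clusters in $\Om$, of the power mean of order $p$ of the numbers $P(\E(i))/|\E(i)|$. Thus $H_N=NM_{N,1}$, and the problem of \cite{BF} is $p=\infty$.

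\begin{theorem}\label{main2}
Let $\Om\subset\R^2$ be open with $0<|\Om|<\infty$, and let $p\in[-1,\infty]$. Then
\[
\lim_{N\to\infty}\frac{M_{N,p}(\Om)}{\sqrt N}=\frac{h(H)}{\sqrt{|\Om|}},\qquad\text{and in particular}\qquad
\lim_{N\to\infty}\frac{H_N(\Om)}{N^{3/2}}=\frac{h(H)}{\sqrt{|\Om|}}.
\]
If $\Om$ is bounded and Lipschitz, then $M_{N,p}(\Om)=h(H)\sqrt{N/|\Om|}+O(1)$, so that
\[
H_N(\Om)=\frac{h(H)}{\sqrt{|\Om|}}\,N^{3/2}+O(N).
\]
If $\Om$ is a union of $N$ cells of the unit-area honeycomb, then $M_{N,p}(\Om)=h(H)$.
\end{theorem}

\begin{remark}\label{rem:p}
Some lower bound on $p$ is necessary. Choose finitely many disjoint discs in the unit square with total area larger than $4\pi/a<1$. Their ratios satisfy $\sum r^2>1/a$. Small periodic copies of this packing therefore beat the honeycomb for $p=-2$, and by continuity for $p$ close to $-2$.
\end{remark}

The next statement concerns the first Robin eigenvalue $\lambda_1(A,\beta)$, that is, the minimum of $\int_A|\nabla u|^2+\beta\int_{\pa A}u^2$ under $\int_Au^2=1$. Its leading term was known for convex cells \cite{BF2}.

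\begin{corollary}\label{robin}
Let $\Om$ be bounded and Lipschitz, and let $\beta>0$. The infimum of $\sum_{i=1}^N\lambda_1(A_i,\beta)$ among disjoint Lipschitz open sets $A_i\subset\Om$ equals $\beta h(H)N^{3/2}/\sqrt{|\Om|}+O(N)$.
\end{corollary}

It is also asked in \cite[Chapter 5]{Ca} whether the uniform distribution theorems of \cite[Chapter 2]{Ca} have an analogue for Cheeger $N$-clusters, and whether energy estimates determine the shape of the chambers. For Cheeger $N$-clusters both answers are positive at every scale, with no assumption on the chambers. Set
\[
d(E)=\min\big\{1,\ \inf\{\hd(\pa E,\pa K') : K'\text{ congruent to }K\}\big\}.
\]

\begin{theorem}\label{main3}
Let $\Om$ be a bounded Lipschitz open set. There exist $N_0$ and $C$, depending only on the shape of $\Om$, with the following property. Let $N\ge N_0$, rescale $\Om$ so that $|\Om|=aN$, and let $\E$ be a Cheeger $N$-cluster of $\Om$. For every square $Q_l\subset\Om$ with $l\ge1$, the set $I=\{i:\E(i)\cc Q_l\}$ satisfies
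\begin{gather}
0\le\sum_{i\in I}\Big(\frac{P(\E(i))}{|\E(i)|}-\frac32\Big)+\frac{l^2}{2a}\le Cl,\qquad \Big|\#I-\frac{l^2}{a}\Big|\le Cl^{3/2},\label{equi}\\
\sum_{i\in I}d(\E(i))^2\le Cl.\label{shape}
\end{gather}
Moreover, all but at most $Cl$ of these chambers meet their neighbors along exactly six arcs.
\end{theorem}

For the perimeter functional, related shape estimates are proved in \cite{CM} on the torus, and in \cite{CDM} globally and under structural assumptions on the cells.

\subsection{Brief sketch of the proof}
We maximize $\sum(2r(\E(i))-1)$, allowing chambers to be discarded, so that only chambers with $r\ge1/2$ survive. A maximizer is bounded by circular arcs. We bound from below the area of each chamber and of each empty region, up to error terms which cancel in the sum.

The structure of optimal clusters is adapted from \cite{Ca,BF}. The idea of applying a hexagonal inequality to the inner parallel curve of a chamber is due to Bucur and Fragal\`a \cite{BF}. Truncated secant areas, and the reflection and Dido estimates for them, are due to Hales \cite{H}, and the use of Euler's formula goes back to L.~Fejes T\'oth. The new point is the treatment of unequal radii. We estimate the empty regions with first-order accuracy in the radii, and we prove a hexagonal inequality with enough room to absorb the resulting terms.

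Section \ref{s2} describes the optimal clusters, and Section \ref{s3} contains the local inequalities. Theorems \ref{main1}, \ref{main2} and Corollary \ref{robin} are proved in Section \ref{s4}, and Theorem \ref{main3} in Section \ref{s5}.

\section{Existence and regularity}\label{s2}

We write $r_i=r(\E(i))$ and consider the problem
\begin{equation}\label{P}
\sup\Big\{\sum_i(2r_i-1)\ \Big|\ \E\text{ is $\La$-periodic and has at most $N$ chambers}\Big\},
\end{equation}
where the empty cluster is allowed. A planar set $E$ of finite area and perimeter splits into indecomposable components. Their areas and perimeters add up to those of $E$, and each has diameter at most half its perimeter \cite{ACMM}. In particular some component has ratio at least $r(E)$.

\begin{lemma}\label{exist}
Problem \eqref{P} has a solution with indecomposable chambers and $r_i\ge1/2$ for all $i$.
\end{lemma}
\begin{proof}
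Along a maximizing sequence, discard the chambers with $r_i\le1/2$ and replace each of the others by a component with no smaller ratio. Then $P(\E(i))\le2|\La|$ and $|\E(i)|\ge4\pi r_i^2\ge\pi$. After translations by vectors of $\La$, the chambers lie in a fixed disc. Compactness and lower semicontinuity give a solution, in which we select components once more.
\end{proof}

The following proposition covers two cases. Either $\E$ is a solution given by Lemma \ref{exist}, $U=\R^2$, and all the translates $\E(i)+v$ count as chambers; or $\E$ is a Cheeger $N$-cluster of a bounded open set $U=\Om$. Inside $U$, a \textit{contact} is a connected component of the common boundary of two chambers. A \textit{free arc} is a component of the boundary of a chamber with its contacts removed.

\begin{proposition}\label{struct}
The following statements hold true inside $U$.
\begin{itemize}
\item[(i)] Each chamber is an open set with $C^1$ boundary, and no point lies on three boundaries.
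\item[(ii)] Contacts and free arcs are locally finite in number. A free arc of $\E(i)$ is a circular arc of curvature $1/r_i$ and opening angle at most $\pi$. A contact between $\E(i)$ and $\E(j)$ is a point or has constant curvature, which seen from $\E(i)$ lies in $(-1/r_j,1/r_i)$.
\item[(iii)] In the periodic case each chamber is a Jordan domain with at least two contacts. In the other case, let a chamber have a connected component compactly contained in a square $Q_l\subset\Om$. Then this chamber is a Jordan domain, and either it has at least two contacts or it is a disc filling a hole of another chamber.
\end{itemize}
\end{proposition}
\begin{proof}
The first two steps apply to any optimal cluster with bounded chambers.

\smallskip\noindent\textit{Step one.} By optimality,
\begin{equation}\label{self}
|F|\le r_jP(F)\qquad\text{for all }F\subseteq\E(j).
\end{equation}
Since $P(F\setminus E)+P(E\setminus F)\le P(E)+P(F)$, this gives $P(F\setminus\E(j))\le P(F)+|F\cap\E(j)|/r_j$ for every $F$. Let $F$ differ from $\E(i)$ only in a small disc $B\cc U$, and let $F'$ be $F$ minus all the other chambers. Then $F'$ can replace $\E(i)$, so $|F'|\le r_iP(F')$. Removing the other chambers one at a time, we find
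\[
P(\E(i))\le P(F')+\frac{|\E(i)\setminus F|}{r_i}\le P(F)+\frac{|\E(i)\triangle F|}{\min_jr_j}.
\]
A planar set with this almost-minimality property is equivalent in $U$ to an open set with $C^1$ boundary \cite[Theorems 21.8 and 28.1]{M}. Each chamber has density $1/2$ on its boundary, and (i) follows.

\smallskip\noindent\textit{Step two.} A normal displacement $\zeta$ changes $r_i$ by $P(\E(i))^{-1}\int(1-r_i\kappa)\zeta$ to first order, where $\kappa$ is the distributional curvature. Hence $\kappa=1/r_i$ on free arcs. On a contact of positive length we get $q_i(1-r_i\kappa)=q_j(1+r_j\kappa)$. Here $q_i=1/P(\E(i))$ in the periodic case, also for contacts between translates of one chamber, and $q_i=1/(r_i^2P(\E(i)))$ in the other case. So $\kappa=(q_i-q_j)/(q_ir_i+q_jr_j)\in(-1/r_j,1/r_i)$.

Near a contact point the two boundaries are graphs $f_1\le f_2$. On each component of $\{f_1<f_2\}$ the function $f_2-f_1$ is strictly convex, so it cannot vanish at both ends. Thus $\{f_1=f_2\}$ is an interval or a point, and local finiteness follows.

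If a free arc opens by more than $\pi$, push a half-circle in its interior outwards by a translation of small length $\e$ (cf.\ \cite{LP}). This adds $2\e$ to the perimeter and $2r_i\e$ to the area. The new cluster is optimal and has straight free boundary pieces, which is impossible.

\smallskip\noindent\textit{Step three.} Let $E$ be a component of $\E(i)$ as in (iii), with $E\ne\E(i)$; this can only happen when $U=\Om$. By \eqref{self}, both $E$ and $\E(i)\setminus E$ have ratio $r_i$. So $E$ is not a disc of radius $r_i$, and it has a contact of positive length with some $\E(j)$. Deleting $E$ preserves optimality and turns this contact into free boundary of $\E(j)$ with the wrong curvature. Hence $\E(i)$ is connected.

If $\E(i)$ has a hole, slide the hole with its content until it first touches another boundary curve of $\E(i)$. In the periodic case we do this in all translates at once. These do not interfere, because no translate of $\E(i)$ fits in a hole of $\E(i)$. Areas are unchanged and no perimeter increases. So the new cluster is better, or else it is optimal and violates (i) at the touching point. Hence $\E(i)$ is a Jordan domain.

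Finally, $\E(i)$ is not a disc of radius $r_i$, and two different circles (or a circle and a line) cannot be tangent at two points. So there are at least two contacts, unless the whole boundary is one contact. In the periodic case this would make a hole in another chamber.
\end{proof}

A \textit{void} is a component of the complement of the closures of the chambers. In the periodic case we take voids in the torus $\R^2/\La$. At each end of a contact, two free arcs form a cusp of a void.

Let $E$ be a chamber that is a Jordan domain with $n\ge2$ contacts, and let $r=r(E)$. Its \textit{inner curve} $\Gamma$ is obtained by moving each point of $\pa E$ by $r$ along the inner normal (see \cite{KL,BF}). Free arcs collapse to points, and each contact $e$ becomes a circular arc, a segment or a point. So $\Gamma$ is a closed curve with $n$ edges, possibly not simple. By Steiner's formulas, its length is $L=P(E)-2\pi r$ and its oriented area is $|E|-rP(E)+\pi r^2$. Thus
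\begin{equation}\label{steiner}
\Gamma\text{ has oriented area }\pi r^2,\qquad |E|=2\pi r^2+rL.
\end{equation}
We let $x_e$ be the signed area between the edge of $\Gamma$ corresponding to $e$ and its chord, positive when the edge is convex. We write $x_{e,i}$ when $E=\E(i)$.

\section{Technical lemmas}\label{s3}

We fix
\[
b=\tfrac18,\qquad \tau(x)=\max\{-1,\min\{1,x\}\},\qquad
w(r)=\max\Big\{-b,\ \min\Big\{0.003,\ \frac{2\g}3\Big(1-\frac1r\Big)\Big\}\Big\}.
\]
Note that $w+b\ge0$, and that $w(r)>-b$ for $r\ge1/2$.

\begin{lemma}[Contacts]\label{contacts}
Let $e$ be a contact between $\E(i)$ and $\E(j)$. If both have an inner curve, then $\tau(x_{e,i})+\tau(x_{e,j})\le0$. If $\E(i)$ has an inner curve, $r_i\ge1/2$ and $r_j\ge0.31$, then $\mu\,\tau(x_{e,i})\le r_j\H^1(e)$.
\end{lemma}
\begin{proof}
We may assume that $e$ is an arc of radius $R>r_i$ and angle $\phi$, convex as seen from $\E(i)$. Then
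\[
x_{e,i}=\tfrac12(R-r_i)^2(\phi-\sin\phi),\qquad x_{e,j}=-\tfrac12(R+r_j)^2(\phi-\sin\phi),
\]
which gives the first claim. With $s=\phi(R-r_i)$ we have $x_{e,i}\le s^2\phi/12$. By the arithmetic-geometric mean inequality,
\[
\H^1(e)\ge s+\phi/2\ge3(s^2\phi/8)^{1/3}\ge3(3x_{e,i}/2)^{1/3}\ge3.43\,\tau(x_{e,i}).
\]
Since $0.31\cdot3.43>\mu$, the second claim follows.
\end{proof}

For a chamber with an inner curve we define the \textit{deficit}
\begin{equation}\label{deficit}
\de(E)=|E|+\mu\sum_e\tau(x_e)+n\,(w(r)+b)-6b+2\g-a(2r-1).
\end{equation}

\begin{lemma}[Chambers]\label{cell}
There is a universal $c>0$ such that, if $r\ge1/2$, then $\de(E)\ge c\,d(E)^2$. If moreover $n\ne6$, then $\de(E)\ge0.002$.
\end{lemma}

The proof uses three classical facts, all valid for oriented areas.
\begin{itemize}
\item A closed curve of area $A\ge0$ has length at least $2\sqrt{\pi A}$.
\item (Dido) A curve enclosing an area $A$ with its chord has length at least $\sqrt{2\pi|A|}$.
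\item A closed polygonal line with $n\ge3$ vertices and area $A>0$ has length at least $2\mu_n\sqrt{\pi A}$, where $\mu_n^2=\frac n\pi\tan\frac\pi n$. Equality holds only for regular $n$-gons. We have $\mu_6=\mu$, and we set $\mu_2=\mu_3$.
\end{itemize}
We also use the minimum of a quadratic in $r$:
\begin{equation}\label{quad}
7(r-1)^2+kr^2\ge\frac{7k}{7+k}\qquad\text{for }k>-7.
\end{equation}

\begin{proof}
Write $\de=\de(E)$, $T^\pm=\sum_e\min\{x_e^\pm,1\}$ and $W=rL+\mu(T^+-T^-)$. Since $d\le1$, any case in which $\de\ge0.002$ is settled.

\smallskip\noindent\textit{Step one: very concave curves.} Reflecting the concave edges of $\Gamma$ in their chords gives a curve of length $L$ and area at least $\pi r^2+2T^-$. Hence
\begin{equation}\label{refl}
W\ge g(T^-)+\mu T^+,\qquad g(T)=2r\sqrt{\pi^2r^2+2\pi T}-\mu T.
\end{equation}
Dido's inequality on each edge gives $L\ge\sqrt{2\pi}\,T^-$. By \eqref{steiner},
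\[
\de\ge2\pi r^2+W-a(2r-1)-0.428.
\]
If $T^-\ge5.5$, then $W\ge5.5(\sqrt{2\pi}\,r-\mu)$ because $\sqrt{2\pi}\,r>\mu$. Thus $\de\ge2\pi r^2-12.621r+7>0.6$. If $g(T^-)\ge g(5.5)$, we use $\sqrt{\pi^2r^2+11\pi}\ge(5\pi r+12\sqrt{11\pi})/13$ and get $\de\ge8.699r^2-15.555r+7>0.04$.

So we may assume $T^-<5.5$ and $g(T^-)<g(5.5)$. As $g$ is concave, it is then increasing on $[0,T^-]$.

\smallskip\noindent\textit{Step two: separating size from shape.} Since $a=2\pi+2\pi\mu+2\g$, we have
\[
\de=W-2\pi\mu r^2+G(r)+(n-6)(w(r)+b),\qquad G(r)=a(r-1)^2-2\g(r^2-1)+6w(r).
\]
Where $w(r)<0.003$, we have $G(r)=(a-2\g(r+2)/r)(r-1)^2\ge11(r-1)^2$. Elsewhere
\[
G(r)-7(r-1)^2=(a-2\g-7)(r-1)^2-4\g(r-1)+0.018,
\]
and this quadratic has negative discriminant. Hence
\begin{equation}\label{key}
\de\ge W-2\pi\mu r^2+7(r-1)^2+(n-6)(w(r)+b).
\end{equation}
If $T^+\ge1$, then $W\ge2\pi r^2+\mu$. Since $2\pi(\mu-1)<0.315$, \eqref{quad} gives $\de\ge\mu-0.33-0.512>0.2$. So we may assume $T^+<1$, and no positive $x_e$ is truncated.

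Set $u^\pm=T^\pm/(\pi r^2)$, $u=u^+-u^-$ and $\omega=W/(2\pi r^2)$. The polygonal line $\Pi$ formed by the chords has area $\pi r^2-\sum x_e\ge\pi r^2(1-u)$. With \eqref{refl}, this gives
\begin{equation}\label{two}
\omega\ge\sqrt{1+2u^-}-\frac{\mu u^-}2+\frac{\mu u^+}2,\qquad\quad
\omega\ge\mu_n\sqrt{1-u}+\frac{\mu u}2\quad(\text{if }u<1).
\end{equation}
Fix $\alpha\in(0,1)$ and $\beta>0$. If $u^+\ge\alpha$ or $u^-\ge\beta$, the first bound and the monotonicity of $g$ yield
\begin{equation}\label{out}
\omega\ge\min\{1+\mu\alpha/2,\ \sqrt{1+2\beta}-\mu\beta/2\}.
\end{equation}
Otherwise $-\beta\le u\le\alpha$. The second bound is concave in $u$, so it is at least the smaller of its values at $\alpha$ and $-\beta$.

\smallskip\noindent\textit{Step three: $n\ne6$.} Evaluating these four numbers gives the table below, in which $k_n$ is such that $W-2\pi\mu r^2\ge k_nr^2$. The last column uses only $\omega\ge1$.
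\[
\begin{array}{c|cccccc}
n&2,3&4&5&7&8&\ge9\\\hline
\alpha&0.3&0.2&0.136&0.07&0.07&\\
\beta&0.5&0.3&0.19&0.09&0.09&\\
\omega\ge&1.15&1.1&1.0708&1.034&1.02&1\\
k_n&0.62&0.31&0.13&-0.105&-0.21&-0.315
\end{array}
\]
Let $n\le5$. If $r\ge1$, then $w(r)+b\le br^2$, and \eqref{key} gives $\de\ge k_n-(6-n)b\ge0.005$. If $r\le1$, then $w(r)\le0$ and $\de\ge7k_n/(7+k_n)-(6-n)b>0.002$.

Let $n\ge7$ and $j=\min\{n-6,3\}$, so that $k_n=-0.105j$. If $r\ge1$, then $w(r)\ge0$ and $\de\ge-0.11j+bj\ge0.015$. If $r\le1$, then $w(r)\ge-0.216(1-r)$ and
\[
\de\ge0.02j-0.216j(1-r)+7(1-r)^2>0.01.
\]

\smallskip\noindent\textit{Step four: $n=6$.} If $\omega\ge1.052$, then $\de\ge0.012r^2\ge0.003$. By \eqref{out} we may therefore assume $\omega<1.052$, $u^+<0.1$ and $u^-<0.125$. We rescale $\Gamma$ by $1/r$ and keep the symbols $L$, $x_e$, $\Pi$ for the rescaled objects. Then $L=2\pi\omega-\pi\mu u<7.023$, $x_e\le0.1\pi$ and $\sum|x_e|\ge\pi|u|$.

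Let $s_e$ and $c_e$ be the lengths of an edge and of its chord. Dido's inequality for the rest of $\Gamma$ gives $L-s_e\ge\pi\sqrt{1.8}$. So $s_e<2.81$ and $\sum s_e^3<56$.

For an arc of radius $R$ and half-angle $\vartheta$ we have $|x_e|=2R^2\int_0^\vartheta\sin^2t\,dt$. This is at most $\frac23R^2\vartheta^3$, and also at most $4R^2(\vartheta-\sin\vartheta)$. Multiplying the two bounds gives $6x_e^2\le s_e^3(s_e-c_e)$. By the Cauchy--Schwarz inequality,
\[
\e:=\sum_e(s_e-c_e)\ge\frac{6\pi^2u^2}{56}\ge1.05\,u^2.
\]
On the other hand, since $u<0.1$,
\[
2\pi\mu\Big(1-\frac u2-\sqrt{1-u}\Big)=\frac{\pi\mu\,u^2}{(1+\sqrt{1-u})^2}\le0.87\,u^2\le\frac56\,\e.
\]
Let $A\ge\pi(1-u)$ be the area of $\Pi$, and let $\sigma=\sum c_e-2\mu\sqrt{\pi A}\ge0$. Then
\[
2\pi\omega\ge\e+\sigma+2\pi\mu\Big(\sqrt{1-u}+\frac u2\Big)\ge2\pi\mu+\frac\e6+\sigma,
\]
and \eqref{key} gives
\[
\de\ge7(r-1)^2+r^2(\e/6+\sigma)\ge0.
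\]

It remains to consider $\de$ smaller than a universal constant. Then $|r-1|+|A-\pi|\le C\sqrt\de$. By compactness the vertices of $\Pi$ are close to those of a regular hexagon, so $\Pi$ is convex. By \cite[Proposition 3.2.1]{Ca} (see also \cite{CM}), a convex unit-area hexagon $\Pi'$ satisfies $\hd(\pa\Pi',\pa H')^2\le C(P(\Pi')^2-P(H)^2)$ for some congruent copy $H'$ of $H$. Hence $\Pi$ is within $C\sqrt\de$ of a regular hexagon of area $\pi$.

The edges now have length bounded below, so each turns by at most $C\sqrt\e$. The curve $\pa E$ is the outer parallel curve of the inner curve at distance $r$, with rounded corners. We conclude that $d(E)\le C\sqrt\de$.
\end{proof}

\begin{lemma}[Voids]\label{void}
Let $V$ be a void, with $V\cc\Om$ in the non-periodic case. Suppose it is bounded by $m$ free arcs of radii $\rho_1,\dots,\rho_m\ge0.3$, and let $\chi(V)$ be its Euler characteristic. Then
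\begin{equation}\label{voidineq}
|V|\ge\sum_{j=1}^m\big(w(\rho_j)+\g-2b\big)+(6b-2\g)\,\chi(V).
\end{equation}
The inequality is strict unless $\chi(V)=1$ and $m=3$.
\end{lemma}
\begin{proof}
Each term of the sum is below $-0.0857$, while $0<6b-2\g<0.4275$. So there is nothing to prove if $\chi(V)\le0$ or $m\ge5$. Let $V$ be simply connected, and regard it as a subset of the plane. By the Gauss--Bonnet formula the opening angles $\theta_j$ of its arcs add up to $(m-2)\pi$, so $m\ge3$. Let $D_j$ be the open disc whose boundary carries the $j$-th arc, and $z_j$ its center. Consecutive discs are externally tangent, and $\theta_j$ is the angle of the polygon $z_1\cdots z_m$ at $z_j$.

\smallskip\noindent\textit{Step one: $m=3$.} We show that the curvilinear triangle $V$ between three mutually tangent discs of radii $\rho_j\ge0.3$ satisfies
\begin{equation}\label{tri}
|V|\ge\g+w(\rho_1)+w(\rho_2)+w(\rho_3),
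\end{equation}
which is \eqref{voidineq}. We have $|V|=\sum\rho_j^2f(\theta_j/2)$, where $f(\vartheta)=\tan\vartheta-\vartheta$. With $t=\tan\vartheta$,
\[
f=\int_0^t\frac{s^2\,ds}{1+s^2}\ge\frac{t^3}{3(1+t^2)}.
\]
This says that $ff''\ge\frac23(f')^2$, so $f^{1/3}$ is convex. Put $\kappa_j=1/\rho_j$. By the inequalities of H\"older and Jensen,
\[
|V|^{1/3}\Big(\sum\kappa_j\Big)^{2/3}\ge\sum f(\theta_j/2)^{1/3}\ge3f(\pi/6)^{1/3}=(9\g)^{1/3}.
\]
By convexity of $s\mapsto s^{-2}$,
\[
|V|\ge\frac{9\g}{(\kappa_1+\kappa_2+\kappa_3)^2}\ge\g+\sum_j\frac{2\g}3(1-\kappa_j).
\]
This proves \eqref{tri} if no $w(\rho_j)$ equals $-b$. If at least two do, the right-hand side of \eqref{tri} is negative. If only $w(\rho_1)$ does, set $y=(\kappa_2-1)^++(\kappa_3-1)^+$. Then $|V|\ge9\g(16/3+y)^{-2}\ge0.05-0.02y$, while the right-hand side of \eqref{tri} is at most $0.043-0.1y$.

\smallskip\noindent\textit{Step two: $m=4$.} Since $\theta_j\le\pi$, the quadrilateral of the centers is convex. We claim that $D_1\cap D_3=\emptyset$. Otherwise $|\rho_1-\rho_3|<|z_1-z_3|<\rho_1+\rho_3$, and the two circles cross. The first arc contains the point of $\pa D_1$ in the direction of $z_3$, which lies in $D_3$. Its endpoints lie on $\pa D_2$ and $\pa D_4$, outside $\overline{D_3}$. So it contains both crossing points. The same holds for the third arc, but distinct free arcs are disjoint. This proves the claim, and likewise $D_2\cap D_4=\emptyset$.

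Let $\rho=\min\{\rho_3,\rho_4\}$. Let $B_\rho(z)$ be externally tangent to $D_1$ and $D_2$, on the side where $V$ leaves their cusp, and let $Z$ be the open curvilinear triangle between these three discs. Take $x\in Z$. Then $x$ lies in the triangle $z_1z_2z$ and in $Y=B_{\rho_1+\rho}(z_1)\cup B_{\rho_2+\rho}(z_2)$. The radial projection of $x$ onto either of the two circles defining $Y$ lies inside the other disc. So the point of $\pa Y$ nearest to $x$ is a corner of $Y$, namely $z$, and $\mathrm{dist}(x,\pa Y)>\rho$.

Every point of $\overline{D_3}\cup\overline{D_4}$ is within distance $\rho$ of the complement of $Y$, because $D_3$ and $D_4$ have radius at least $\rho$ and avoid $D_1\cup D_2$. Hence $Z$ does not meet $\pa V$, and $Z\subset V$. By \eqref{tri}, $|V|\ge\g+w(\rho_1)+w(\rho_2)+w(\rho)$. The remaining arc contributes a negative term to \eqref{voidineq}, so the inequality is strict.
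\end{proof}

\section{Proof of Theorem \ref{main1}, Theorem \ref{main2} and Corollary \ref{robin}}\label{s4}

\begin{proof}[Proof of Theorem \ref{main1}]
\textit{Step one.} We prove that every $\La$-periodic cluster satisfies
\begin{equation}\label{linear}
\sum_i(2r_i-1)\le\frac{|\La|}a.
\end{equation}
It suffices to consider a non-empty solution $\E$ given by Lemma \ref{exist}. Let it have $k$ chambers, with $n_i$ contacts each. In the torus there are $\sum n_i$ free arcs and $\frac12\sum n_i$ contacts. Euler's formula, with contacts as vertices and free arcs as edges, gives $\sum_V\chi(V)=\frac12\sum n_i-k$. Adding \eqref{voidineq} over the voids,
\[
\sum_V|V|\ge\sum_i\big[n_i(w(r_i)+b)-6b+2\g\big].
\]
By Lemma \ref{contacts}, $\sum_i\sum_e\tau(x_{e,i})\le0$. Therefore
\begin{equation}\label{sum}
|\La|=\sum_i|\E(i)|+\sum_V|V|\ge a\sum_i(2r_i-1)+\sum_i\de(\E(i)),
\end{equation}
and \eqref{linear} follows from Lemma \ref{cell}.

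Now rescale an arbitrary $\La$-periodic $N$-cluster so that $|\La|=aN$. Then \eqref{linear} reads $\sum r_i\le N$, which is the first inequality in \eqref{ineq}. The second follows from $\sum r_i\sum r_i^{-1}\ge N^2$.

\smallskip\noindent\textit{Step two.} Honeycombs give equality. Conversely, equality in either inequality gives $\sum r_i=N$ when $|\La|=aN$, so $\E$ solves \eqref{P}. Discard chambers and select components as in Lemma \ref{exist}. The resulting solution gives equality in \eqref{sum}. By Lemmas \ref{cell} and \ref{void}, it consists of $N$ copies of $K$, and each void is the triangle between three unit discs. Assigning a third of each void to each adjacent chamber, we obtain a tiling by regular hexagons.

Any discarded component has ratio $1$, and hence area at least $4\pi$. It cannot lie in a void of area $\g$, so nothing was discarded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
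\textit{Step one.} Fix a honeycomb with cells of area $a$; their diameter is less than $5$. Let a bounded set $S$ overlap $\nu(S)$ cells in positive measure. We claim that every cluster in $S$ satisfies
\begin{equation}\label{local}
\sum_i(2r_i-1)\le\nu(S)\le\frac{|S+B_5|}a.
\end{equation}
Indeed, take a sublattice $\La$ of the periods of the honeycomb, so sparse that these $\nu(S)$ cells are pairwise inequivalent. Add a copy of $K$ in one cell from each of the other $|\La|/a-\nu(S)$ classes, and apply \eqref{linear}.

Power means increase with $p$. So it is enough to bound $M_{N,-1}$ from below and $M_{N,\infty}$ from above. If $\Om$ is a union of $N$ cells, \eqref{local} and the Cheeger sets of the cells give the exact value.

Let $\Om$ be bounded and Lipschitz, and rescale it so that $|\Om|=aN$. By \eqref{local}, any cluster in $\Om$ with at most $N$ chambers has $\sum r_i\le N+C\sqrt N$. Conversely, for large $N$, $\Om$ contains $N$ cells of a honeycomb with cell area $a(1-C/\sqrt N)$. So $M_{N,p}=1+O(N^{-1/2})$, and scaling back gives the claim.

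\smallskip\noindent\textit{Step two.} Let $\Om$ be open with finite area, and let $\eta\in(0,1)$. Choose a finite union $S\subset\Om$ of disjoint closed squares with $|\Om\setminus S|<\eta^2$. Since $M_{N,\infty}(\Om)\le M_{N,\infty}(S)$, the upper bound follows from step one as $\eta\to0$.

For the lower bound, divide the chambers $E$ of an $N$-cluster in $\Om$ into three groups, writing $E^{(1)}$ for the points of density one.
\begin{itemize}
\item Those with $|E\setminus S|\ge\eta|E|$ have total area at most $\eta$. Since $4\pi r(E)^2\le|E|$, their ratios add up to at most $\sqrt{\eta N}$.
\item Those with $\H^1(E^{(1)}\cap\pa S)\ge\eta P(E)$ have total perimeter at most $P(S)/\eta$. Since $4\pi r(E)\le P(E)$, their ratios add up to at most $P(S)/\eta$.
\item The others satisfy $r(E)\le\frac{1+\eta}{1-\eta}\,r(E\cap S)$, and step one applies to the sets $E\cap S$.
\end{itemize}
Hence
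\[
\sum_ir_i\le\frac{1+\eta}{1-\eta}\,\frac{\sqrt{N|\Om|}}{h(H)}+\sqrt{\eta N}+C(S,\eta).
\]
We divide by $\sqrt N$, and let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{robin}]
We compare with the Cheeger constant, as in \cite{BF2}. By the coarea formula, $\int_A|\nabla u^2|+\int_{\pa A}u^2\ge h(A)\int_Au^2$. Also $|\nabla u|^2\ge\beta|\nabla u^2|-\beta^2u^2$. Hence $\lambda_1(A,\beta)\ge\beta h(A)-\beta^2$, and the sum is at least $\beta H_N(\Om)-\beta^2N$. Constant test functions give $\lambda_1(A,\beta)\le\beta P(A)/|A|$, which we apply to the rescaled copies of $K$ used above.
\end{proof}

\section{Uniform distribution for Cheeger $N$-clusters}\label{s5}

Here $\Om$ and $\E$ are as in Theorem \ref{main3}, and $C$ depends only on the shape of $\Om$. By Theorem \ref{main2}, $H_N(\Om)=N+O(\sqrt N)$.

\subsection{Technical lemmas}
\begin{lemma}\label{apriori}
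If $N_0$ is large, then $0.31\le r_i\le4$ for all $i$. For every Lipschitz open set $A$,
\begin{equation}\label{locper}
r_iP(\E(i);A)\le|\E(i)\cap A|+r_i\H^1(\E(i)^{(1)}\cap\pa A).
\end{equation}
For every set $Z$, at most $C|Z+B_1|$ chambers have closure meeting $Z$.
\end{lemma}
\begin{proof}
Bisect the area of $\E(i)$ by a line and discard another chamber $\E(j)$. Each half has perimeter at most $P(\E(i))$, so minimality gives $r_i^{-1}+r_j^{-1}\le4r_i^{-1}$. Thus $r_i\le3r_j$ for all $i,j$. As the mean of the numbers $r_i^{-1}$ tends to $1$, the first claim follows.

Inequality \eqref{locper} is \eqref{self} with $F=\E(i)\setminus A$. For $x$ in the closure of $\E(i)$, let $v(\rho)=|\E(i)\cap B_\rho(x)|$. By \eqref{locper} and the isoperimetric inequality, $2\sqrt{\pi v}\le4v+2v'$ almost everywhere. For $\rho\le1/4$ we have $4v\le\sqrt{\pi v}$, and integration gives $v(\rho)\ge\pi\rho^2/16$. This proves the last claim.
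\end{proof}

In Theorem \ref{main3} we may now assume $l\ge100$, since smaller squares contain a bounded number of chambers. By Proposition \ref{struct}(iii), a chamber that meets $Q_l$ and whose closure avoids $\pa Q_l$ is a Jordan domain compactly contained in $Q_l$.

Such a chamber has at least two contacts. Otherwise it is a disc of radius $2r_i\le8$ filling a hole of some $\E(j)$. By \eqref{self}, $\E(j)$ contains no disc of radius $9$. So some point of $Q_l$, at distance more than $8$ from $\pa Q_l$, belongs neither to $\E(j)$ nor to $\overline{\E(i)}$. Sliding the disc towards this point, we reach a contradiction inside $Q_l$ as in step three of Proposition \ref{struct}.

\subsection{Construction of a competitor}
We prove \eqref{equi} by an exchange argument in the spirit of \cite{ACO} and \cite[Chapter 2]{Ca}. For a square $Q\subset\Om$ of side $l$, let $I(Q)=\{i:\E(i)\cc Q\}$ and set
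\[
D(Q)=\sum_{i\in I(Q)}\Big(\frac1{r_i}-\frac32\Big)+\frac{l^2}{2a},\qquad t(Q)=\frac{a\,\#I(Q)}{l^2},\qquad\Psi(t)=t^{3/2}-\frac32t+\frac12.
\]
Since $|\E(i)|\ge4\pi r_i^2>1$, we have $t(Q)\in[0,a]$. On this interval $\Psi$ is uniformly convex, with minimum $\Psi(1)=0$. Theorem \ref{main1}, for the lattice generated by the sides of $Q$, gives
\begin{equation}\label{Dlow}
D(Q)\ge\frac{l^2}a\,\Psi(t(Q))\ge0.
\end{equation}

\begin{proposition}\label{energy}
We have $D(Q)\le Cl$ and $|t(Q)-1|\le Cl^{-1/2}$. In particular \eqref{equi} holds.
\end{proposition}
\begin{proof}
\textit{Step one.} Let $Q^1,\dots,Q^M\subset\Om$ be disjoint squares of side $l$, and let $S=\Om\setminus\bigcup Q^m$. Apart from at most $CMl$ chambers, each chamber lies in $S$ or is compactly contained in one of the squares. Since $\frac1r-\frac32\ge-\frac12(2r-1)$, \eqref{local} shows that the chambers in $S$ satisfy
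\[
\sum\Big(\frac1{r_i}-\frac32\Big)\ge-\frac{|S|}{2a}-C\sqrt N-CMl.
\]
Moreover $\sum_{i=1}^N(\frac1{r_i}-\frac32)+\frac{|\Om|}{2a}=H_N(\Om)-N\le C\sqrt N$. Subtracting,
\[
\sum_mD(Q^m)\le C\sqrt N+CMl.
\]
Fix a small $\e>0$, depending on the shape of $\Om$. If $l\ge\e\sqrt N$, the case $M=1$ gives $D(Q)\le Cl$. Otherwise $\Om\setminus Q$ contains $M\ge N/(Cl^2)$ disjoint squares of side $l$, and one of them, say $\tilde Q$, satisfies $D(\tilde Q)\le Cl$.

\smallskip\noindent\textit{Step two.} Let $t=t(Q)$, $\tilde t=t(\tilde Q)$ and $\bar t=(t+\tilde t)/2$. Remove all the chambers that meet $Q\cup\tilde Q$; there are $2\bar t\,l^2/a+O(l)$ of them. Put the same number of new chambers in the two squares, as evenly as possible. By Theorem \ref{main2} and scaling, $H_k(Q)\le h(H)k^{3/2}/l+Ck/l$. So each square can be filled at a cost of at most $\bar t^{\,3/2}l^2/a+Cl$. By minimality,
\[
D(Q)+D(\tilde Q)\le\frac{2l^2}a\,\Psi(\bar t)+Cl.
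\]
With \eqref{Dlow} and uniform convexity, this gives $(t-\tilde t)^2\le C/l$. Also $(\tilde t-1)^2\le C/l$, by \eqref{Dlow} for $\tilde Q$. Hence $\Psi(\bar t)\le C/l$, and $D(Q)\le Cl$. In all cases the bound on $t(Q)$ now follows from \eqref{Dlow}.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
It remains to prove \eqref{shape} and the last assertion. Let $Q=Q_l$ and $I=I(Q)$. We have the identity
\begin{equation}\label{ident}
2aD(Q)=\Big[l^2-a\sum_{i\in I}(2r_i-1)\Big]+2a\sum_{i\in I}\frac{(r_i-1)^2}{r_i}.
\end{equation}
The bracket is non-negative by \eqref{linear}, so both terms are at most $Cl$. In particular at most $Cl$ indices in $I$ have $r_i<1/2$.

By \eqref{locper}, the boundaries of the chambers have total length at most $Cl$ in the frame between $Q$ and the concentric square of side $l-2$. By slicing, there is a concentric square $Q'$, of side between $l-2$ and $l$, such that $\pa Q'$ meets these boundaries in at most $Cl$ points. Set
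\[
J=\{i:\E(i)\cc Q',\ r_i\ge1/2\}.
\]
Then $\#(I\setminus J)\le Cl$. Lemma \ref{contacts} and \eqref{locper} give
\begin{equation}\label{pay}
\mu\sum_{i\in J}\sum_e\tau(x_{e,i})\le\sum_{j\notin J}r_jP(\E(j);Q')\le\sum_{j\notin J}|\E(j)\cap Q'|+Cl.
\end{equation}

Let $\A$ be the set of free arcs compactly contained in $Q'$. Consider the plane graph formed by $\pa Q'$ and the boundaries of the chambers inside $Q'$. Each contact carries four ends of free arcs, so this graph has Euler characteristic $-\frac12\#\A+O(l)$. At most $Cl$ of its faces touch $\pa Q'$, and each of them has characteristic at most $1$. The other faces in $Q'$ are voids, and at most $\#J+Cl$ Jordan chambers. Therefore
\[
\sum_{V\cc Q'}\chi(V)\ge\tfrac12\#\A-\#J-Cl.
\]
We add \eqref{voidineq} over these voids. Since $w+\g-2b<0$, we may extend the resulting sum over arcs to all of $\A$. Then, since $w+b\ge0$, we may keep only the arcs of the chambers in $J$. This yields
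\[
\sum_{V\cc Q'}|V|\ge\sum_{i\in J}\big[n_i(w(r_i)+b)-6b+2\g\big]-Cl.
\]
Combining this with \eqref{pay} and \eqref{deficit},
\[
l^2\ge\sum_j|\E(j)\cap Q'|+\sum_{V\cc Q'}|V|\ge a\sum_{i\in J}(2r_i-1)+\sum_{i\in J}\de(\E(i))-Cl.
\]
By the bound on the bracket in \eqref{ident}, and since $\#(I\setminus J)\le Cl$, we obtain $\sum_{i\in J}\de(\E(i))\le Cl$. Lemma \ref{cell} gives \eqref{shape}. Its proof shows that a chamber with small deficit has exactly six contacts, all of positive length, which gives the last assertion.\qed

\section{Final remarks}

Three questions are left open. First, we have not determined the smallest exponent for which Theorem \ref{main2} holds. By Remark \ref{rem:p} it lies in $(-2,-1]$. Second, we do not claim that the remainder $O(N)$ in Theorem \ref{main2}, or the error terms in Theorem \ref{main3}, are optimal.

Third, the conjecture of Caffarelli and Lin for Dirichlet eigenvalues is not proved here. The lower bound that follows from Theorem \ref{main2} through Cheeger's inequality is weaker than the one given by the Faber--Krahn inequality. The case of convex polygonal cells is treated in the recent preprint \cite{Li}. For curved cells, one would need a spectral substitute for Lemma \ref{cell}.

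\end{document}
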